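\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\graph}{graph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exceptional sets and laminar currents\\ by averaging over lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of T.-C.~Dinh. The first locates the
points whose preimages under a sequence of multivalued meromorphic maps fail
to equidistribute. The second says that limits of normalized holomorphic
images of $\P^s$ are weakly laminar currents, and are laminar in codimension
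one when the double points are under control. Each theorem follows from a
single integral inequality.
\end{abstract}

\section{Introduction}

Pull back a point, or a subvariety, by maps of larger and larger degree, and
normalize the result. Two questions arise in holomorphic dynamics. For which
points does one obtain the expected limit measure? Is a limit of subvarieties
still made of pieces of complex manifolds? Dinh answered them in
\cite[Th\'eor\`emes 3.1 and 5.1]{Dinh}. We prove both theorems here under
their original hypotheses. The two proofs are independent. We do not discuss
the result of \cite{Dinh} on fixed points in dimension one.

Dinh's proofs rest on a construction of inverse branches which goes back to
Lyubich \cite{Lyubich} and Briend--Duval \cite{BD}. One slices the
postcritical current by the lines through a point of small Lelong number and
builds branches on most of these lines. One then bounds their diameters by
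their areas, selects the branches which survive on many lines, and extends
them to a ball by a theorem of Alexander and Sibony--Wong
\cite{Alexander,SW}. The later treatments known to us keep this passage from
discs to balls through the Sibony--Wong theorem. See de Th\'elin \cite{dT} and
Dujardin \cite[\S4]{Du2} for laminarity, and Dinh--Nguy\^en--Truong \cite{DNT}
and Berteloot--Br\'evard \cite{BB} for inverse branches of iterates.

\medskip

The first part of this article concerns a sequence $(F_n)$ of multivalued maps
whose topological degree dominates the preceding intermediate degree.
Russakovskii--Shiffman \cite{RS} and Dinh--Sibony \cite{DS1} proved, under a
summability condition, that preimages equidistribute outside a pluripolar set.
Dinh's theorem gives equidistribution wherever the limit postcritical current
has Lelong number zero. We observe that it requires neither branches on balls
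nor the pluripolarity result. We compare two fibers along the disc which joins
their base points, as Briend and Duval do, and we average over the second
point. This gives an approximate mean value property for the push-forward of a
test function. The mean value itself is found by Poincar\'e's inequality, with
the gradient estimate used in \cite{DS2}.

\medskip

The second part concerns laminarity, where branches on balls are needed. Let
$\rho(y)$ be the radius of the largest ball on which the inverse branch
through $y$ exists and avoids a given hypersurface. We show that the integral
of $1/\rho$ is at most a constant times the degree. The complement of the
hypersurface is affine, so $\rho$ is the radius of convergence of a power
series, and $1/\rho$ is bounded by an average of the same quantity on lines.
This inequality is linear. It can therefore be summed over all branches and
integrated, and B\'ezout's theorem bounds the result. Nothing has to be known
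about the size of the branches. They form a normal family because we choose
the hypersurface so that their coordinates omit $0$ and $1$. The proof uses no
Lelong numbers, no theorem of Siu, no area--diameter estimate and no extension
theorem, and it needs only one projection.

Several ingredients are borrowed. Applying the submean inequality to Taylor
coefficients is Hartogs' idea \cite{Hartogs}, and estimates of the same kind
underlie \cite{Alexander,SW}. An average over both points and lines occurs in
\cite{dT}. In \cite{DNT,BB}, a branch is kept off a hypersurface by extending
the reciprocal of its equation. Normality of inverse branches through omitted
values goes back to Fatou. The passage from graphs over cubes to laminar
currents follows Bedford--Lyubich--Smillie \cite{BLS}, Dujardin \cite{Du1} and
\cite{Dinh}, and we record tangent planes as in the theory of varifolds.

\section{Some definitions}

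We fix here the notation of Section 3 and state the classical results that
will be used. The letter $C$ denotes constants which may change from line to
line, and $\Delta_r$ is the disc $\{|t|<r\}$ in $\C$.

\medskip\noindent
{\bf 2.1. Meromorphic transforms}

\medskip\noindent
Let $(X_1,\omega_1)$ and $(X_2,\omega_2)$ be compact connected K\"ahler
manifolds, with $k=\dim X_2$ and $\int\omega_2^k=1$. A \emph{meromorphic
transform} $F:X_1\to X_2$ is given by a finite sum $\sum\Gamma^i$ of
irreducible analytic sets of dimension $k$ in $X_1\times X_2$, each of which
projects onto $X_2$. (In \cite{Dinh} they also project onto $X_1$. We do not
need this.) Let $\widetilde\Gamma$ be the disjoint union of their
normalizations, and $p_1,p_2$ its projections to $X_1,X_2$. Put
$$d=\deg p_2,\qquad
\lambda=\int_{\widetilde\Gamma}p_1^*\omega_1\wedge p_2^*\omega_2^{k-1},\qquad
\Omega=d^{-1}(p_2)_*p_1^*\omega_1 .$$
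Thus $\Omega$ is a positive closed $(1,1)$-current of mass $\lambda/d$.

The set $I$ of points with an infinite $p_2$-fiber is analytic, of codimension
at least $2$. Over its complement $p_2$ is a branched covering, and the
probability measure
$$\mu^x=d^{-1}F^*\delta_x=d^{-1}\sum_{p_2(y)=x}\delta_{p_1(y)}
\qquad\text{(with multiplicities)}$$
depends continuously on $x\in X_2\setminus I$. The normalized
\emph{postcritical current} is $S=d^{-1}\sum m_H[H]$, where $H$ runs over the
irreducible hypersurfaces of $X_2$ and $d-m_H$ is the number of distinct
preimages of a generic point of $H$. Write $|S|$ for its support. There is an
analytic set $A\supset I$ of codimension at least $2$ such that, over
$X_2\setminus A$, both $|S|$ and $\widetilde\Gamma$ are smooth and $p_2$ has
the local form $(z',w)\mapsto(z',w^e)$. The numbers $e-1$ add up to $m_H$ over
a point of $H\setminus A$, and vanish over points outside $A\cup|S|$.

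\medskip\noindent
{\bf 2.2. Sequences of meromorphic transforms}

\medskip\noindent
For a sequence $(F_n)$, the objects above carry an index $n$. The hypotheses
of \cite{Dinh} are the following, with weak convergence in the last two.
\begin{enumerate}
\item[(H1)] $\lambda_n/d_n\to0$.
\item[(H2)] The measures
$d_n^{-1}F_n^*(\omega_2^k)=\int\mu_n^x\,\omega_2^k(x)$ converge to a measure
$\mu$.
\item[(H3)] The currents $S_n$ converge to a current $S_\infty$.
\end{enumerate}
Let $\E_1$ be the set of points lying in infinitely many $I_n$, and $\E_2$ the
set of $x\notin\E_1$ for which $\mu_n^x$ does not converge to $\mu$.

\medskip\noindent
{\bf 2.3. Classical tools}

\medskip\noindent
Let $\Theta$ be a positive closed $(1,1)$-current near the closed ball
$\overline B(x,r)\subset\C^k$. Let $\nu(\Theta,x,r)$ be its trace mass on this
closed ball, divided by the volume of a ball of radius $r$ in $\C^{k-1}$. This
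ratio is upper semicontinuous in $(\Theta,x)$, and tends to the Lelong number
$\nu(\Theta,x)$ as $r\to0$. Lelong's formula \cite[III.5]{Demailly} reads
$$\nu(\Theta,x,r)=\nu(\Theta,x)+\int_{0<|z-x|\le r}
\Theta\wedge\big(\tfrac i\pi\partial\bar\partial\log|z-x|\big)^{k-1}.$$
The last factor is the pull-back of the invariant probability measure $dL$ on
the space of complex lines $L$ through $x$. Suppose that $\Theta$ is a
positive combination of hypersurfaces not containing $x$, or is smooth outside
an analytic set not containing $x$. Fubini's theorem then gives
\begin{equation}\label{crofton}
\int\Big(\int_{L\cap B(x,r)}\Theta\Big)\,dL\le\nu(\Theta,x,r).
\end{equation}
The inner integral is a weighted count of points in the first case, and the
integral of the smooth part in the second.

We also use \emph{Lelong's inequality} \cite[III.5]{Demailly}: there is $c>0$,
depending only on $X_1$, such that an analytic curve in a ball of $X_1$ of
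radius $\eta\le\diam X_1$ has area at least $c\eta^2$ if it passes through the
center.

Finally we use \emph{Schottky's theorem}: a holomorphic function on $\Delta_1$
which omits $0$ and $1$, and has modulus at most $K$ at the origin, is bounded
on $\Delta_{1/2}$ by a constant depending only on $K$. Restriction to lines
gives the same statement for balls of $\C^s$.

\section{The exceptional set}

The following statement contains \cite[Th\'eor\`eme 3.1]{Dinh}. The norm is
the total variation.

\begin{theorem}\label{exceptional}
Let $(F_n)$ satisfy {\rm(H1), (H2), (H3)}, and let $x\notin\E_1$. Every
cluster value $\mu'$ of $(\mu_n^x)$ satisfies
$\|\mu'-\mu\|\le4\,\nu(S_\infty,x)$. In particular,
$\E_2\subset\{x:\nu(S_\infty,x)>0\}$.
\end{theorem}

We deduce it from an inequality for a single transform $F$. Balls in $X_2$ are
taken in a chart, with the Euclidean metric.

\begin{proposition}\label{mean}
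Let $\varphi$ be a smooth function on $X_1$ and put
$u(x)=\langle\mu^x,\varphi\rangle$. If $x\notin I$ and $\overline B(x,2r)$
lies in the chart, then
$$\Big|u(x)-\frac1{|B(x,r)|}\int_{B(x,r)}u\Big|\le
4\|\varphi\|_\infty\,\nu(S,x,2r)
+C\|d\varphi\|_\infty\,\nu(\Omega,x,2r)^{1/2},$$
where $C$ depends only on $X_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Fix a smooth $\varphi$ and put $u_n(z)=\langle\mu_n^z,\varphi\rangle$. Outside
$A_n\cup|S_n|$ we have locally $u_n=d_n^{-1}\sum\varphi\circ g_j$ and
$\Omega_n=d_n^{-1}\sum g_j^*\omega_1$, with $d_n$ holomorphic maps $g_j$. The
Cauchy--Schwarz inequality gives there
$$|du_n|^2\,\omega_2^k\le d_n^{-1}\sum|d(\varphi\circ g_j)|^2\,\omega_2^k
\le C\|d\varphi\|_\infty^2\,\Omega_n\wedge\omega_2^{k-1}.$$
The function $u_n$ is bounded, and in a chart almost every real line of a
given direction misses $A_n\cup|S_n|$. So $u_n\in W^{1,2}(X_2)$, and
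$\|du_n\|_{L^2}^2=O(\lambda_n/d_n)$ tends to $0$. By Poincar\'e's inequality
and (H2), $u_n$ tends in $L^2$ to the constant $\langle\mu,\varphi\rangle$.

For large $n$ we have $x\notin I_n$, and we apply Proposition \ref{mean} with
$r$ fixed. Since $\Omega_n\to0$ in mass and $S_n\to S_\infty$, we get
$$\limsup_{n\to\infty}|\langle\mu_n^x-\mu,\varphi\rangle|
\le4\|\varphi\|_\infty\,\nu(S_\infty,x,2r).$$
Let $r$ tend to $0$.
\end{proof}

For the proposition we need the following lemma of Briend--Duval \cite{BD}. We
include its proof.

\begin{lemma}\label{disc}
Every holomorphic map $g:\Delta_2\to X_1$ satisfies
$\diam g(\Delta_1)\le C\sqrt{\area(g)}$, where
$\area(g)=\int_{\Delta_2}g^*\omega_1$ and $C$ depends only on $X_1$.
\end{lemma}

\begin{proof}
Assume that $g$ is not constant, and let $l(t)$ be the length of
$g(\partial\Delta_t)$. By Cauchy--Schwarz,
$\int_1^2l(t)^2\,dt/(2\pi t)\le\area(g)$. So $l(t)^2\le10\area(g)$ for some
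$t\in(1,2)$. Suppose that $z\in g(\Delta_t)$ is at distance $\eta>0$ from
$g(\partial\Delta_t)$. Then $g(\Delta_t)$ is an analytic curve in the ball
$B(z,\eta)$, and Lelong's inequality gives $c\eta^2\le\area(g)$. Hence
$\diam g(\Delta_t)\le l(t)+2\sqrt{\area(g)/c}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
The left side is continuous in $x\notin I$ and the right side is upper
semicontinuous, so we may assume that $x\notin A\cup|S|$. For almost every
line $L$ through $x$, the disc $\Delta=L\cap B(x,2r)$ misses $A$ and meets
$|S|$ transversally in finitely many points. Then $p_2^{-1}(\Delta)$ is a
Riemann surface which covers $\Delta$ with $d$ sheets. Put
$m(L)=\int_\Delta S$ and $\alpha(L)=\int_\Delta\Omega$.

The monodromy around a point of $H\cap\Delta$ moves at most $2m_H$ sheets,
because $e\le2(e-1)$ for $e\ge2$. One loop around each such point suffices to
generate the fundamental group of $\Delta\setminus|S|$. So all but at most
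$2m(L)d$ sheets are sections over the whole disc. Composing them with $p_1$,
we obtain at most $d$ holomorphic maps $g_j:\Delta\to X_1$, with
$\sum\area(g_j)\le\alpha(L)d$. For $x'\in L\cap B(x,r)$, Lemma \ref{disc} and
Cauchy--Schwarz give
\begin{align*}
|u(x)-u(x')|
&\le4\|\varphi\|_\infty m(L)
  +C\|d\varphi\|_\infty\,d^{-1}\sum\sqrt{\area(g_j)}\\
&\le4\|\varphi\|_\infty m(L)+C\|d\varphi\|_\infty\sqrt{\alpha(L)}.
\end{align*}
Now average over $x'\in B(x,r)$. The line through $x$ and $x'$ is distributed
according to $dL$, so \eqref{crofton} and the concavity of the square root
complete the proof.
\end{proof}

\section{Laminar currents}

Let $X$ now be a projective manifold of dimension $k$, and let
$1\le s\le k-1$. We use the definitions of \cite{Dinh}. A positive current of
bidimension $(s,s)$ is \emph{uniformly weakly laminar} in an open set if each
point of this set has a neighborhood, biholomorphic to
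$\Delta_1^s\times\Delta_1^{k-s}$, in which the current is an integral of
holomorphic graphs over $\Delta_1^s$ against a positive measure. A current is
\emph{weakly laminar} (or \emph{woven}) if it is the increasing limit of
currents $T^{(i)}$, each carried by an open set $V_i$ and uniformly weakly
laminar in $V_i$. It is \emph{laminar} if the graphs in each of these
integrals can be taken pairwise disjoint. They are then parametrized by their
intersections with a transversal.

Let $\varphi_n:\P^s\to X$ be holomorphic maps with finite fibers, generically
injective. Let $Z_n$ be the image of $\varphi_n$ and $v_n$ its volume. Put
$m_n(z)=\#\varphi_n^{-1}(z)$, which is the number of local components of $Z_n$
at $z$, and
$$R=\bigcap_{j}\ \overline{\bigcup_{n\ge j}\{m_n\ge2\}}.$$
When $s=k-1$, let $\Sigma_n$ be the sum of the components of dimension $s-1$
of the closure of $\{m_n\ge2\}$, each weighted by the generic value of $m_n$
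on it. Let $c_n$ be the volume of $\Sigma_n$. (The arXiv text of \cite{Dinh}
prints the dimension of this double locus as $k-1$ instead of $s-1$.) The next
result is \cite[Th\'eor\`eme 5.1]{Dinh}.

\begin{theorem}\label{laminar}
Every cluster value $T$ of $(v_n^{-1}[Z_n])$ is weakly laminar on $X$. If
$s=k-1$, then $T$ is laminar on $X\setminus R$. If in addition $c_n=O(v_n)$,
or $T$ has no mass on $R$, then $T$ is laminar on $X$.
\end{theorem}

The proof again rests on an inequality for a single map. Let $\psi$ be a
holomorphic endomorphism of $\P^s$ of algebraic degree $a\ge1$. Let $D$ be a
reduced hypersurface which contains the critical set of $\psi$ and the
preimage of the hyperplane at infinity. Put $M=\P^s\setminus D$, so that
$\psi:M\to\C^s$ is a local biholomorphism. Let $\ell$ be the pull-back of
Lebesgue measure to $M$.

By an \emph{inverse branch} on a ball $B\subset\C^s$ we mean a holomorphic map
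$g:B\to M$ with $\psi\circ g=\mathrm{id}$. Distinct branches on $B$ have
disjoint images, so there are at most $a^s$ of them. For $y\in M$, let
$\rho(y)\in(0,\infty]$ be the radius of the largest ball centered at $\psi(y)$
which carries an inverse branch $g_y$ passing through $y$. The function $\rho$
is lower semicontinuous.

\begin{proposition}\label{radius}
For every bounded open set $Q\subset\C^s$ there is a constant $C$, depending
only on $Q$, such that
$$\int_{M\cap\psi^{-1}(Q)}\frac{d\ell}{\rho}\le C\,a^{s-1}(a+\deg D).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{laminar}]
\emph{Choice of coordinates.}
Embed $X$ in $\P^N$, with Fubini--Study form $\omega$. The map $\varphi_n$ is
given by polynomials of some degree $a_n$, and $Z_n$ has degree $d_n=a_n^s$,
which is comparable to $v_n$. After extracting a subsequence and multiplying
$T$ by a positive constant, we have $T_n:=d_n^{-1}[Z_n]\to T$.

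Let $G$ be the compact manifold of pairs $(z,\tau)$, where $z\in X$ and $\tau$
is a complex $s$-plane tangent to $X$ at $z$. Lift the probability measure
$T_n\wedge\omega^s$ to a measure $\sigma_n$ on $G$ by means of the tangent
planes of $Z_n$. We may assume that $\sigma_n$ converges to a measure
$\sigma$, which projects to $T\wedge\omega^s$. For a fixed $(z,\tau)$, almost
every choice of an affine chart $\C^N$ with coordinates $z_1,\dots,z_N$ has
the following properties:
\begin{enumerate}
\item[(a)] $z\in\C^N$, the functions $z_1,\dots,z_k$ are local coordinates on
$X$ at $z$, and their real and imaginary parts at $z$ are irrational;
\item[(b)] the projection $\pi=(z_1,\dots,z_s)$ is injective on $\tau$.
\end{enumerate}
By Fubini's theorem, almost every choice satisfies (a) and (b) at
$\sigma$-almost every point. Fix such a choice for which, moreover, no $z_j$
is constant on any $Z_n$, and no $Z_n$ meets the center of $\pi$. This is
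possible because the center has codimension $s+1$.

Then $\psi_n=\pi\circ\varphi_n$ is an endomorphism of $\P^s$ of algebraic
degree $a_n$. Let $D_n$ be the union of its critical set with the preimages
under $\varphi_n$ of the hyperplane at infinity and of the hyperplanes
$\{z_j=0\}$ and $\{z_j=1\}$, $j>s$. Define $M_n,\ell_n,\rho_n$ accordingly.
Since $\deg D_n=O(a_n)$, Proposition \ref{radius} gives, for bounded $Q$,
\begin{equation}\label{bad}
\ell_n\{y\in M_n:\ \psi_n(y)\in Q,\ \rho_n(y)<r\}\le C\,r\,d_n ,
\end{equation}
with $C$ independent of $n$ and $r$.

\medskip\noindent
\emph{Reduction to a box.}
Let $U$ be $X$ or $X\setminus R$. A \emph{box} is an open set
$W\Subset U\cap\C^N$ which $(z_1,\dots,z_k)$ maps biholomorphically onto an
open dyadic cube $Q\times Q'\subset\C^s\times\C^{k-s}$ of side at most $1$. We
identify $W$ with $Q\times Q'$. Two boxes are disjoint or nested. So the
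maximal boxes $W_1,W_2,\dots$ are disjoint, and by (a) they carry all the mass
of $T$ in $U$.

We show that on each box $T$ is the increasing limit of currents
\begin{equation}\label{graphs}
T^i=\sum_q\int[\graph(f|_q)]\,d\Lambda_q(f).
\end{equation}
Here $q$ runs over the open cubes of the $i$-th dyadic subdivision of $Q$, and
$\Lambda_q$ is a finite positive measure on holomorphic maps with values in
$Q'$. Each $q\times Q'$ is a product of squares, hence is biholomorphic to a
polydisc factor by factor. So the sums $T^{(i)}$ of the currents $T^i$
attached to $W_1,\dots,W_i$ will show that $T$ is weakly laminar on $U$.

\medskip\noindent
\emph{Construction of $T^i$.}
Let $B_q$ be the ball with the same center as $q$ and with radius $\diam q$.
Then $\overline q\subset B_q$, and $B_{q'}\subset B_q$ if $q'$ is a dyadic
subcube of $q$. Call an inverse branch $g:B_q\to M_n$ \emph{admissible} if
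$\varphi_n(g(B_q))\subset W$. This image is then the graph of a holomorphic
map $f_g:B_q\to Q'$. Let $E_n^i$ be the disjoint union of the sets $g(q)$,
over all cubes $q$ of the $i$-th subdivision and all admissible $g$. Up to a
null set, $E_n^i\subset E_n^{i+1}$. So the currents
$T_n^i=d_n^{-1}(\varphi_n)_*[E_n^i]$ satisfy
$$T_n^i\le T_n^{i+1}\le T_n .$$
They have the form \eqref{graphs}, with the measures
$\Lambda_{n,q}=d_n^{-1}\sum_g\delta_{f_g}$ of mass at most $1$.

The space of holomorphic maps $B_q\to\overline{Q'}$ is compact and metrizable,
and $[\graph(f|_q)]$ depends continuously on $f$. After a diagonal extraction,
$\Lambda_{n,q}$ converges to a measure $\Lambda_q$ for every $q$. By the open
mapping theorem, a map in this space has either all its values in $Q'$ or all
its values in $\partial Q'$. Maps of the second kind contribute nothing in
$W$, and we remove them from $\Lambda_q$. Thus $T_n^i$ converges on $W$ to a
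current $T^i$ of the form \eqref{graphs}, and $T^i\le T^{i+1}\le T$.

\medskip\noindent
\emph{Convergence of $T^i$ to $T$.}
Fix $\epsilon>0$ and an open set $W'\Subset W$. On a plane $\tau$ at
$z\in\overline W$, write the pull-back by $\pi$ of the Lebesgue volume form as
$J(z,\tau)\,\omega^s$. The function $J$ is continuous, and by (b) it is
positive $\sigma$-almost everywhere. Choose $\eta>0$ so that the compact set
$\{z\in\overline W,\ J\le\eta\}$ has $\sigma$-measure less than $\epsilon$.
Its $\sigma_n$-measure is then less than $\epsilon$ for large $n$. Where
$J>\eta$ we have $\varphi_n^*\omega^s\le\eta^{-1}\ell_n$. So \eqref{bad}
gives, for a small fixed $r$ and all large $n$,
\begin{equation}\label{small}
d_n^{-1}\int_{\{\varphi_n\in W,\ \rho_n<r\}}\varphi_n^*\omega^s
\le\epsilon+Cr/\eta\le2\epsilon .
\end{equation}

Now let $y\in M_n$ satisfy $\varphi_n(y)\in W'$ and $\rho_n(y)\ge r$. On the
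ball $B(\psi_n(y),r)$, the first $s$ coordinates of $\varphi_n\circ g_y$ form
the identity map. The others omit $0$ and $1$, and their values at the center
are bounded independently of $n$ and $y$. By Schottky's theorem and Cauchy's
estimates, there is $r'\in(0,r)$, independent of $n$ and $y$, such that
$\varphi_n\circ g_y$ maps $B(\psi_n(y),r')$ into $W$. Take $i$ so large that
$2\diam q<r'$. If $\psi_n(y)\in q$, then $g_y$ is admissible on $B_q$, and so
$y\in E_n^i$.

The set $D_n$ and the preimages of the faces of the cubes are null sets.
Hence, by \eqref{small}, $T_n-T_n^i$ has mass at most $2\epsilon$ in $W'$ for
large $n$. The same holds for the limit $T-T^i$. This proves that $T^i\to T$
on $W$. Taking $U=X$, we conclude that $T$ is weakly laminar.

\medskip\noindent
\emph{The case $s=k-1$.}
The $f_g$ are now functions. Suppose that, for large $n$,
\begin{equation}\label{disjoint}
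f_g-f_{g'}\ \text{has no zero whenever $g\ne g'$ are admissible on the same
ball } B_q .
\end{equation}
Two distinct functions in the support of $\Lambda_q$ are limits of such pairs.
By Hurwitz's theorem their graphs are disjoint, so the construction above
gives laminarity. It remains to obtain \eqref{disjoint}. Note that
$f_g(x)=f_{g'}(x)$ implies $m_n(\varphi_n(g(x)))\ge2$, because
$g(x)\ne g'(x)$.

Take first $U=X\setminus R$. Each box misses $\{m_n\ge2\}$ for large $n$, so
\eqref{disjoint} holds. Thus $T$ is laminar on $X\setminus R$, and on $X$ if
it has no mass on $R$.

Finally, suppose that $c_n=O(v_n)$ and take $U=X$. Let $D_n'$ be the union of
the components of dimension $s-1$ of the closure of
$\{m_n\circ\varphi_n\ge2\}$. We have $(\varphi_n)_*[D_n']\le[\Sigma_n]$, and
therefore
$$a_n^{s-1}\deg D_n'=\int_{D_n'}\varphi_n^*\omega^{s-1}\le Cc_n=O(a_n^s).$$
We may thus include $D_n'$ in $D_n$ from the start and keep
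$\deg D_n=O(a_n)$. By generic injectivity, $f_g-f_{g'}$ is not identically
zero. If it vanished somewhere, $g$ would map its zero set, which has pure
dimension $s-1$, into $D_n'$. This is impossible because $g$ avoids $D_n$. So
\eqref{disjoint} holds again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radius}]
By the Veronese embedding, $M$ is a closed algebraic submanifold of some
$\C^l$. For $y\in M$ and $x=\psi(y)$, expand the local inverse of $\psi$ as
$$g_y(x+\xi)=\sum_{j\ge0}P_j(\xi),$$
where $P_j$ is a homogeneous polynomial of degree $j$ with values in $\C^l$.
On any ball or disc centered at $x$ where the series converges locally
uniformly, its sum takes values in $M$ and is a right inverse of $\psi$, by
the identity principle. In particular,
$$\frac1{\rho(y)}\le\limsup_{j\to\infty}\ \max_{|\xi|\le1}|P_j(\xi)|^{1/j}.$$
The function $|P_j|^{1/j}$ is plurisubharmonic and positively homogeneous of
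degree $1$. By the submean inequality on balls of radius $1$, its maximum on
$\{|\xi|\le1\}$ is at most a constant $C_s$ times its mean on the unit sphere.
Cauchy's estimates bound these functions on the sphere uniformly in $j\ge1$,
so Fatou's lemma gives
\begin{equation}\label{hartogs}
\frac1{\rho(y)}\le C_s\int_{|\xi|=1}\kappa(y,\xi)\,d\xi,\qquad
\kappa(y,\xi):=\limsup_{j\to\infty}|P_j(\xi)|^{1/j},
\end{equation}
where $d\xi$ is the invariant probability measure.

Fix a unit vector $\xi$. If $\kappa(y,\xi)>0$, the one-variable series
$t\mapsto g_y(x+t\xi)$ has a singular point $t_0$ on its circle of convergence
$|t|=1/\kappa(y,\xi)$. As $t\to t_0$ along the radius, its sum converges in
$\P^s$ to a point $b$, since the cluster set is connected and lies in the
finite fiber $\psi^{-1}(x+t_0\xi)$. We have $b\in D$, for otherwise the local
inverse at $b$ would continue the series across $t_0$.

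Let $e(b)$ be the local degree of $\psi$ at $b$. Distinct points $y$ over $x$
which lead to $b$ give disjoint lifts of the segment $[x,\psi(b))$, all
tending to $b$. So there are at most $e(b)$ of them. With $L=x+\C\xi$, we
obtain
\begin{equation}\label{line}
\sum_{y\in M\cap\psi^{-1}(x)}\kappa(y,\xi)
\le\sum_{b\in D\cap\psi^{-1}(L)}\frac{e(b)}{|x-\psi(b)|}.
\end{equation}

On each component $D'$ of $D$, outside an algebraic subset of dimension at
most $s-2$, the number $e(b)-1$ is the multiplicity of $D'$ in the critical
divisor. This divisor has degree $(s+1)(a-1)$. Almost every line $L$ of
direction $\xi$ avoids the images of these subsets and is not contained in
$\psi(D)$. Its preimage is defined by $s-1$ equations of degree $a$. By
B\'ezout's theorem, $\psi^{-1}(L)$ meets $D'$ in at most $a^{s-1}\deg D'$
points, and so
$$\sum_{b\in D\cap\psi^{-1}(L)}e(b)\le a^{s-1}\big(\deg D+(s+1)(a-1)\big).$$
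The integral of $1/|x-\psi(b)|$ over $x\in L\cap Q$ is at most $2\pi\diam Q$.
Integrating \eqref{line} along $L$, and then over the parallel lines which
meet $Q$, we find
$$\int_{M\cap\psi^{-1}(Q)}\kappa(y,\xi)\,d\ell(y)\le C\,a^{s-1}(a+\deg D),$$
with $C$ depending only on $Q$. Average over $\xi$ and apply \eqref{hartogs}.
\end{proof}

\begin{remark}
The source $\P^s$ can be replaced by a projective manifold $Y$ of dimension
$s$, with $\psi:Y\to\P^s$ finite. Let $h$ be the pull-back of the hyperplane
class. The hypersurface $D$ supports an ample divisor, so $M$ is still affine,
and the critical divisor has class $K_Y+(s+1)h$. The bound in Proposition
\ref{radius} becomes $C\,(K_Y+(s+1)h+D)\cdot h^{s-1}$. The proof of Theorem
\ref{laminar} therefore applies to finite, generically injective maps
$\varphi_n:Y_n\to X$ whenever $K_{Y_n}\cdot h_n^{s-1}\le Cv_n$. This covers
the two variants stated in \cite{Dinh} after the proof of Th\'eor\`eme 5.1.
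\end{remark}

\end{document}
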